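\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[authoryear]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\er}{\mathfrak e}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\tl}{\widetilde t}

\begin{document}
\title{The phase transition of exponential random graphs\\ with a fixed number of edges}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:}
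We study how the homogeneous phase of a dense exponential random graph model (ERGM) ends when the number of edges is fixed. Unless the transition is of first order, its location is given by an explicit problem in one variable. In the nondegenerate case it is caused by individual vertices whose degree jumps to a second value. We find the critical window, which has width $1/n$ and is shifted by order $(\log n)/n$. We also find the limit law of the number $K$ of these vertices, which is proportional to $\lambda^ke^{-Jk(k-1)/2}/k!$. At the critical point, $K$ is a discrete Gaussian variable centered at $(\log n-\log\log n)/J+O(1)$. Subgraph counts fluctuate as affine functions of $K$, so the conditional central limit theorem gives way to a lattice law. The hypotheses are verified for every model at high edge density, for each star model at all densities but one, and for the triangle model at densities at least $5/8$.

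\section{Introduction}

Exponential random graph models (ERGMs) weight each graph by an exponential function of its subgraph counts \citep{FS86}. The phases of dense ERGMs were found by \citet{BBS11} and \citet{CD13}, and much is now known about their fluctuations. The edge count is asymptotically normal in the subcritical region \citep{FLSZ24} and within each phase at coexistence \citep{MW26}. Its critical behavior was determined by \citet{MX23} for the two star model, by \citet{LSSX26} for the edge--triangle model and by \citet{MZ26} for more general models. In all these results the edge density drives the transition.

Conditioning on the number of edges removes that mechanism. \citet{FLSW25} proved a conditional central limit theorem (CLT) for two stars in the subcritical region, and noticed that their variance stays finite at the unconditional critical point. They left open whether the conditioned model has a phase transition, where it lies, and how far the conditional CLT extends (see their Remark~1.6). They also related their work to the question of which observable causes a phase transition. We locate the transition whenever it is not of first order. Under a nondegeneracy condition we identify the observable and determine its law throughout the critical window.

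Fix graphs $H_1,\dots,H_r$ without isolated vertices and weights $w_1,\dots,w_r>0$. The graph $H_l$ has $v_l$ vertices and $e_l$ edges, and at least one $H_l$ contains a two star. Let $\Hom(H,G)$ count injective homomorphisms. Fix $p\in(0,1)$, and put $q=1-p$ and $m=\lfloor p\binom n2\rfloor$. For $\beta\ge0$, the conditioned ERGM is the law on graphs with vertex set $\{1,\dots,n\}$ and $m$ edges given by
\begin{equation}\label{model}
\P(G)\propto e^{\cH(G)},\qquad \cH(G)=\beta\sum_{l=1}^rw_ln^{2-v_l}\Hom(H_l,G).
\end{equation}
An edge term would be constant and is omitted.

Let $I(u)=u\log(u/p)+(1-u)\log((1-u)/q)$, and let $t(H,W)$ be the homomorphism density of $H$ in a graphon $W$. On graphons with $\iint W=p$, define
\[
L_\beta(W)=\beta\sum_lw_lt(H_l,W)-\frac12\iint I(W).
\]
The large deviation principle of \citet{DL18} for the uniform graph with $m$ edges has the following standard consequence. For each $\eta>0$ there is $c>0$ such that, with probability at least $1-e^{-cn^2}$ for large $n$, the graph $G$ is within cut distance $\eta$ of a maximizer of $L_\beta$. The critical point is
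\[
\beta_c=\sup\{\beta:\text{the constant graphon $p$ maximizes }L_\beta\}.
\]
Since $L_\beta$ is affine in $\beta$, the constant is the only maximizer for $\beta<\beta_c$.

For a graph $F$ with $e$ edges and degrees $d_i$, put
\[
g_F(u)=\sum_ip^{e-d_i}\big(u^{d_i}-p^{d_i}-d_ip^{d_i-1}(u-p)\big),
\]
and let
\[
g=\sum_lw_lg_{H_l},\qquad \varphi_\beta=\beta g-I .
\]
The function $g$ is strictly convex and $g(p)=g'(p)=0$. To leading order, $n\varphi_\beta(u)$ is the change in free energy when one vertex is given degree $un$. Define
\[
\beta_*=\inf_{u\ne p}\frac{I(u)}{g(u)},\qquad \beta_s=\frac1{pq\,g''(p)}.
\]
Thus $\varphi_\beta\le0$ exactly when $\beta\le\beta_*$. The value $\beta_s$ is where the variance formula of \citet{FLSW25} diverges.

Given $a\in(0,1)$ and $\theta\in[0,1]$, let $W_{\varepsilon,\theta}$ equal $\theta$ on $[0,\varepsilon]^2$ and $a$ between $[0,\varepsilon]$ and its complement. On the remaining square let it equal the constant that makes $\iint W_{\varepsilon,\theta}=p$. When $\varphi_\beta'(a)=0$, define $J$ by
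\begin{equation}\label{defJ}
\max_\theta L_\beta(W_{\varepsilon,\theta})-L_\beta(p)=\varepsilon\varphi_\beta(a)-\tfrac12J\varepsilon^2+O(\varepsilon^3).
\end{equation}
An explicit formula is given in \eqref{Jformula}. We use the following condition.

\begin{quote}
{\bf (N)} At $\beta=\beta_c$, the constant is the only maximizer of $L_\beta$. The function $\varphi_\beta$ has exactly two zeros, $p$ and $a$, and $\varphi_\beta''<0$ at both. Finally, $J>0$.
\end{quote}

Call a vertex \emph{exceptional} if its degree is closer to $an$ than to $pn$, and let $K$ be the number of exceptional vertices. Write $s_F$ and $\triangle_F$ for the numbers of two stars and triangles in $F$, and set
\begin{gather}
A_2=2\beta\sum_lw_ls_{H_l}p^{e_l-2},\qquad A_3=6\beta\sum_lw_l\triangle_{H_l}p^{e_l-3},\notag\\
\kappa_F=p^{e(F)}\Big(\frac{s_Fq^2A_2}{1-pqA_2}+\triangle_Fq^3A_3\Big).\label{kappa}
\end{gather}
In the following theorem, $a$, $J$ and $\kappa_F$ are evaluated at $\beta_c$, and $(n)_v=n(n-1)\cdots(n-v+1)$.

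\begin{theorem}\label{main}
Assume {\rm(N)}, and let $\beta=\beta_c+t_n/n$ with $t_n=o(n)$. There is a constant $c_0>0$, depending only on $p$ and the pairs $(H_l,w_l)$, for which the following hold with $\lambda_n=c_0\,n\,e^{g(a)t_n}$.

{\rm(i)} If $t_n\le n^{1/30}$, then
\begin{equation}\label{law}
\sum_{k\ge0}\Big|\P(K=k)-\frac1{Z_n}\frac{\lambda_n^k}{k!}e^{-Jk(k-1)/2}\Big|\to0,
\end{equation}
where $Z_n$ normalizes the second law. Moreover, for every fixed graph $F$ with $v$ vertices and $e$ edges,
\begin{equation}\label{counts}
\frac{\Hom(F,G)-(n)_vp^e}{n^{v-1}}-\kappa_F-g_F(a)K\to0\quad\text{in probability}.
\end{equation}

{\rm(ii)} If $t_n/\log n\to\infty$, then $K/t_n\to g(a)/J$ in probability.
\end{theorem}

\begin{remark}
If $\lambda_n\to0$, there is no exceptional vertex with high probability. For two stars, the centering in \eqref{counts} is then the one that \citet{FLSW25} found in the subcritical region. The first exceptional vertex appears before $\beta_c$, in the window
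\[
\beta=\beta_c-\frac{\log n+O(1)}{g(a)\,n}.
\]
If $\lambda_n\to\infty$, the law in \eqref{law} is asymptotically the discrete Gaussian proportional to $e^{-J(k-x_n)^2/2}$, where $Jx_n+\log x_n=\log\lambda_n+J/2$. At $\beta=\beta_c$ we have $x_n=(\log n-\log\log n)/J+O(1)$, and the fluctuations of $K$ are of order one.
\end{remark}

\begin{remark}
If $F$ contains a two star, then $g_F(a)>0$. When $\liminf\lambda_n>0$ in part (i), its count therefore fluctuates on the scale $n^{v-1}$ and is asymptotically lattice valued, so no normalization gives a normal limit. The scale in the conditional CLT is $n^{v-3/2}$.
\end{remark}

\begin{remark}
For the two star model ($r=w_1=1$) and $p\ne1/2$, we have $a=q$, $g(a)=(q-p)^2$ and
\[
\beta_c=\frac{\log(q/p)}{q-p},\qquad
J=\frac{2(q-p)^2}{pq}-2(q-p)\log\frac qp-\log\frac{p^3+q^3}{pq}.
\]
For the triangle model with $p\ge5/8$, we have $a=q$ and $\beta_c=\log(p/q)/(3p(p-q))$.
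\end{remark}

The next two results locate the transition and verify (N). We say that the transition is \emph{of first order} if $L_{\beta_c}$ has a nonconstant maximizer. In that case the limiting free energy has a corner at $\beta_c$.

\begin{proposition}\label{location}
We have $0<\beta_c\le\beta_*\le\beta_s$, and $\beta_*<\beta_s$ for all but finitely many $p$. Either the transition is of first order, or $\beta_c=\beta_*$.
\end{proposition}

Suppose that the transition is not of first order. Then $\varphi_{\beta_c}$ has a second zero or a degenerate zero at $p$, and \eqref{defJ} forces $J\ge0$ at a second zero. The rest of (N) thus excludes only ties and degenerate cases.

\begin{proposition}\label{verify}
Condition {\rm(N)} holds in each of the following cases:
\begin{enumerate}
\item[\rm(a)] $r=1$, $H_1$ is a star with $j\ge2$ edges, and $p\ne(j-1)/j$;
\item[\rm(b)] $r=1$, $H_1$ is a triangle, and $p\ge5/8$;
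\item[\rm(c)] the pairs $(H_l,w_l)$ are arbitrary, and $p$ is sufficiently close to $1$.
\end{enumerate}
For the triangle and all sufficiently small $p$, the transition is of first order.
\end{proposition}

\begin{remark}
The variational problem for conditioned ERGMs was studied by \citet{KY17} and \citet{Zhu17}. The closest work is \citet{KRRS18}. They showed that entropy maximizers with a subgraph density slightly above its Erd\H os--R\'enyi value have two blocks, one of them small, and the ratio $I/g$ appears in their analysis. \citet{LIKNY26} study two-block optimizers for upper tails. These results concern graphons, which do not see $o(n)$ exceptional vertices. Theorem~\ref{main} is similar in spirit to droplet formation at fixed magnetization \citep{BCK03}, although the mechanism and the limit law differ. We do not treat fluctuations at first order or degenerate transitions, or Gaussian fluctuations on the finer scale $n^{v-3/2}$. The constant $c_0$ comes from a finite computation that we do not put in closed form.
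\end{remark}

The proof compares the weight of a graph before and after one vertex is made exceptional. The degree of that vertex changes by order $n$, so order $n$ edges must be changed elsewhere, and both effects are needed to relative error $o(1)$. The required control of the rest of the graph comes from self-consistent equations, following the ideas of \citet{Cha07} and \citet{CDey10}, adapted here to a fixed number of edges.

Section~\ref{s2} proves Theorem~\ref{main} from a structural result and two lemmas. Section~\ref{s3} proves Propositions~\ref{location} and~\ref{verify}. Section~\ref{s4} contains the deferred proofs.

\section{Proof of main result}\label{s2}

\subsection{Notation and auxiliary results}

We identify $G$ with its edge indicators $Y=(Y_e)$. The function $\cH$ is a multilinear polynomial, so it extends to symmetric matrices. Its derivative $\partial_e\cH$ is bounded. Flipping a pair $f\ne e$ changes $\partial_e\cH$ by $O(n^{-1})$ if $e$ and $f$ meet, and by $O(n^{-2})$ otherwise.

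An event has \emph{overwhelming probability} if its complement has probability $O(n^{-D})$ for every $D$. We write $X\prec y$ or $X=O_\prec(y)$ if, for every $\varepsilon>0$, the bound $|X|\le n^\varepsilon y$ holds with overwhelming probability, uniformly in any indices.

We use the counting lemma \citep[Section~10.5]{Lov12} in the following form. In a normalized homomorphism sum with bounded vertex weights, replacing an edge factor between two summed vertices by $p$ costs $O(\|Y-p\|_\square+n^{-1})$. Here $\|\cdot\|_\square$ is the normalized cut norm.

Let $d_i$ be the degrees and $\epsilon_{ij}$ the adjacency indicators of $H_l$. The energies of one and of two inserted vertices are
\begin{align*}
h(u;x)&=\beta\sum_lw_l\sum_iu^{d_i}x^{e_l-d_i},\\
h_2(u,v,\theta)&=\beta\sum_lw_l\sum_{i\ne j}\theta^{\epsilon_{ij}}u^{d_i-\epsilon_{ij}}v^{d_j-\epsilon_{ij}}p^{e_l-d_i-d_j+\epsilon_{ij}}
=h_2(u,v,0)+\theta\,\omega(u,v),
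\end{align*}
where the pairs $(i,j)$ are ordered. Put $\omega_0=\omega(p,p)$ and $\mu_0=\omega_0+\log(q/p)$. Then $\omega(u,p)=\partial_uh(u;p)$ and
\[
\varphi_\beta(u)=h(u;p)-h(p;p)-\omega_0(u-p)-I(u).
\]
Define also
\begin{gather*}
Q(u,v)=\max_\theta\{h_2(u,v,\theta)-\omega_0\theta-I(\theta)\}=h_2(u,v,0)+\log\big(q+pe^{\omega(u,v)-\omega_0}\big),\\
\chi=\partial_xh(a;p)-\partial_xh(p;p),\qquad \nu=\frac1{pq}-2\beta\sum_lw_le_l(e_l-1)p^{e_l-2}.
\end{gather*}
If $\varphi_\beta'(u)=0$, the maximum in $Q(u,p)$ is attained at $\theta=u$, so
\begin{equation}\label{Qup}
Q(u,p)=h_2(u,p,u)-\omega_0u-I(u).
\end{equation}

The value of $W_{\varepsilon,\theta}$ on its large block is $p+\eta$, with $\eta=-2\varepsilon(a-p)+O(\varepsilon^2)$. Subtract the constant $\frac12\omega_0\iint W$ from $L_\beta$, and sort homomorphisms by the number of vertices sent to $[0,\varepsilon]$. Up to $O(\varepsilon^3)$, the difference $L_\beta(W_{\varepsilon,\theta})-L_\beta(p)$ equals
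\[
\varepsilon\varphi_\beta(a)+\frac{\varepsilon^2}2\big\{h_2(a,a,\theta)-\omega_0\theta-I(\theta)-2Q(a,p)+Q(p,p)\big\}+\chi\varepsilon\eta-\frac{\nu\eta^2}4 .
\]
Therefore
\begin{equation}\label{Jformula}
J=2\nu(a-p)^2+4\chi(a-p)-Q(a,a)+2Q(a,p)-Q(p,p).
\end{equation}

From now on $\beta=\beta_n\to\beta_c$. Unless stated otherwise, all these quantities are evaluated at $\beta_n$. In particular $\varphi=\varphi_{\beta_n}$, and $a$ is the local maximizer of $\varphi$ near the second zero of $\varphi_{\beta_c}$. They depend smoothly on $\beta_n$. The definition of an exceptional vertex stays as in the introduction.

Let $S$ be the set of exceptional vertices, $B$ its complement, and $p'$ the edge density inside $B$. Let $t_B(F)$ be the proportion of injective maps from $F$ to $B$ that are homomorphisms.

\begin{proposition}\label{structure}
Suppose that the constant is the only maximizer of $L_{\beta_c}$. Suppose also that $\varphi_{\beta_c}$ has at most one zero besides $p$, and that its second derivative is negative at each zero. If there is no second zero, put $S=\emptyset$. Then $K=o(n)$ with overwhelming probability. Moreover, there is a random $a'$ such that the following hold, with $M_i=p'$ for $i\in B$ and $M_i=a'$ for $i\in S$:
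\begin{gather}
a'-a=O(K/n)+O_\prec(n^{-1/2})\quad\text{if }S\neq\emptyset,\label{Q0}\\
\sum_{l\in B}Y_{i_1l}\cdots Y_{i_sl}-|B|M_{i_1}\cdots M_{i_s}\prec n^{1/2},\label{Q1}\\
t_B(F)-p'^{\,e(F)}-\kappa_F/n\prec(1+K)n^{-3/2}.\label{Q2}
\end{gather}
Here $s$ and $F$ are fixed, and $i_1,\dots,i_s$ are any distinct vertices.
\end{proposition}

The first lemma changes the number of edges of a graph $\Gamma$ on $\{1,\dots,n-1\}$. We keep the scaling of $\cH$ from \eqref{model}. Write $e_B(\Gamma)$ for the number of edges inside a set $B$, and for a family $\cA$ of such graphs put
\[
z(\cA,j)=\sum_{\Gamma\in\cA,\ e(\Gamma)=j}e^{\cH(\Gamma)}.
\]

\begin{lemma}\label{edges}
Let $\cA\subset\cA'$ be families in which a fixed set $B$ spans at least $cn^2$ edges and $cn^2$ non-edges. Suppose that a member of $\cA$ stays in $\cA'$ when we add, or delete, at most $n$ pairs inside $B$ that form a graph of maximum degree at most $\log n$. Suppose also that, for some function $U$ and all $\Gamma\in\cA'$,
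\begin{equation}\label{onestep}
\Big|\log\Big(\frac1{e_B(\Gamma)+1}\sum_{e\subset B,\ e\notin\Gamma}e^{\partial_e\cH(\Gamma)}\Big)-U(e(\Gamma)+1)+U(e(\Gamma))\Big|\le\frac\eta n .
\end{equation}
Then, for large $n$ and $|j-j'|\le n$,
\[
z(\cA,j)e^{-U(j)}\le e^{\eta+1/n}z(\cA',j')e^{-U(j')}.
\]
\end{lemma}

The second lemma sums over the neighborhood of one vertex. Let $\E_d$ be the average over $x\in\{0,1\}^b$ with $\sum_lx_l=d$, where $u=d/b$ stays in a compact subset of $(0,1)$. Variances and $L^2$ norms refer to independent Bernoulli$(u)$ coordinates.

\begin{lemma}\label{row}
Let $R=\sum_jR_j$ be a multilinear polynomial of bounded degree, where $R_j$ is homogeneous of degree $j$ in the variables $x_l-u$. Assume that the coefficients of $R_j$ are $O(b^{1-j})$ for $j\ge1$. Assume also that the coefficient matrix $\Lambda$ of $R_2$ has $\|\Lambda\|_\op=o(1)$, and that $\max|R_j|=o(b)$ for $j\ge3$.

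{\rm(a)} We have $\log\E_de^R=R_0+O(\Var R_1+\log b)$.

{\rm(b)} Suppose further that $\Var R_1=O(1)$, that the coefficients of $R_1$ are at most $b^{-49/100}$ in absolute value, that $\|\sum_l\partial_lR\|_2\le b^{1/100}$, and that $\|\Lambda\|_\op\le b^{-1/5}$. Then
\[
\log\E_de^R=R_0+\tfrac12\Var(R_1+R_2)+O(b^{-1/5}).
\]
\end{lemma}

\subsection{Proof of Theorem~\ref{main}}

Put $\er_k=(k+1)n^{-1/20}+k^2/n$. The main step is the following comparison.

\begin{proposition}\label{ratio}
Assume {\rm(N)}, and let $\eta_n\to0$ sufficiently slowly. There are an event $\cG\subset\{K\le\eta_nn\}$ of overwhelming probability and a smooth positive function $c(\beta)$ such that, for all $k\le\eta_nn$,
\begin{equation}\label{ratios}
\begin{split}
\P(K=k+1,\ \cG)&\le e^{C\er_k}\rho_k\,\P(K=k),\\
\P(K=k,\ \cG)&\le e^{C\er_k}\rho_k^{-1}\,\P(K=k+1),
\end{split}
\end{equation}
where
\[
\rho_k=\frac{c(\beta_n)\,n}{k+1}\,e^{n\varphi(a)-Jk}.
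\]
\end{proposition}

We deduce the theorem before proving the proposition.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $c_0=c(\beta_c)$. In this proof only, $a$ and $J$ denote their values at $\beta_c$. Smoothness in $\beta$ gives
\begin{equation}\label{logrho}
\log\rho_k=\log\frac{\lambda_n}{k+1}-Jk+O\big((k+1+|t_n|)|t_n|/n\big).
\end{equation}

If $t_n<-n^{1/30}$, then $e^{C\er_k}\rho_k\le o(1)e^{-Jk/2}$ for all $k\le\eta_nn$. So $\P(K=0)\to1$. Since also $\lambda_n\to0$, we get \eqref{law}.

Now let $|t_n|\le n^{1/30}$, and let $k_*$ be the least $k$ with $\rho_k\le1$. Then $k_*=O(n^{1/30})$. We have $\er_k=o(1)$ for $k\le k_*$, and $\er_k=o(1+k-k_*)$ for $k_*\le k\le\eta_nn$. Hence \eqref{ratios} gives
\[
\P(K=k,\ \cG)\le Ce^{-J|k-k_*|/2},
\]
and $K-k_*$ is tight. For bounded $k-k_*$, the two inequalities in \eqref{ratios} give
\begin{align*}
\P(K=k+1)&=\rho_k\P(K=k)+o(1)&&(k\ge k_*),\\
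\P(K=k)&=\rho_k^{-1}\P(K=k+1)+o(1)&&(k<k_*).
\end{align*}
By \eqref{logrho}, the second law in \eqref{law} satisfies the same relations and the same tail bound. This proves \eqref{law}.

For \eqref{counts}, we may assume that $K=O(n^{1/30})$. Counting edges with \eqref{Q0} and \eqref{Q1} gives $p'=p-2K(a-p)/n+o(1/n)$. By \eqref{Q2}, the maps of $F$ that avoid $S$ contribute
\[
(n-K)_v\big(p'^{\,e}+\kappa_F/n\big)+o(n^{v-1}).
\]
By \eqref{Q1}, those that meet $S$ once contribute $Kn^{v-1}\sum_ia^{d_i}p^{e-d_i}+o(n^{v-1})$. The others contribute $O(K^2n^{v-2})$. Adding these and using $\sum_id_i=2e$ proves \eqref{counts}.

In case (ii), choose $\eta_n$ with $t_n=o(\eta_nn)$. Then
\[
\log\rho_k\pm C\er_k=(1+o(1))g(a)t_n-(1+o(1))Jk .
\]
Fix $\delta>0$. If $|k-g(a)t_n/J|>\delta t_n$, one of the inequalities \eqref{ratios} gives $\P(K=k,\ \cG)\le e^{-ct_n}$. Summing over $k$ completes the proof.
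\end{proof}

\begin{proof}[Proof of Proposition~\ref{ratio}]
Below, $\psi_1,\psi_2,\dots$ denote smooth functions of $(u,\beta)$ that do not depend on $n$, $k$ or the graph. The word ``constant'' has the same meaning for functions of $\beta$ alone.

\medskip
\textbf{Step 1: the graph without vertex $n$.}
Let $\cG$ be the event that $K\le\eta_nn$ and that the $\prec$ bounds in \eqref{Q0}--\eqref{Q2} hold with a factor $n^{1/400}$. We require this for all $s$ and $F$ up to a fixed size determined by the $H_l$. The event $\cG$ is invariant under relabeling.

Fix $k$, and now let $S=\{1,\dots,k\}$, $B=\{k+1,\dots,n-1\}$, $b=|B|$ and $\tau=n^{1/200}$. Let $\cA$ consist of the graphs $\Gamma$ on $\{1,\dots,n-1\}$ with $|e(\Gamma)-m|\le n$ that satisfy \eqref{Q0}--\eqref{Q2} for these $S$ and $B$, with $K=k$ and the factor $\tau$. Define $\cA'$ in the same way with $2n$ and $C\tau$. Let $M$ be the matrix equal to $p'$ inside $B$, to $a'$ between $S$ and $B$, and to $0$ inside $S$.

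Consider a fixed graph with some vertices, called roots, mapped to prescribed distinct vertices of $\Gamma$. Suppose that no edge joins two roots. Summing out the other vertices one at a time and using \eqref{Q1} gives:
\begin{equation}\label{rooted}
\parbox{0.82\textwidth}{the homomorphism density, with the other vertices placed in $B$, differs from its value in $M$ by $O(\tau n^{-1/2})$.}
\end{equation}
Consequently $t_B(F)-p'^{\,e(F)}$ changes by $O(\tau n^{-5/2})$ when a pair inside $B$ is flipped. Likewise, for $G\in\cG$ it changes by $O(n^{1/400-3/2})$ when a non-exceptional vertex is deleted.

It follows that if $G\in\cG$ has exceptional set $S$ or $S\cup\{n\}$, then $G-n\in\cA$. It also follows that $\cA$ and $\cA'$ have the stability required in Lemma~\ref{edges}, since the modifications there change the sums in \eqref{Q1} by only $O(\log n)$. Finally, counting edges shows that every $\Gamma\in\cA'$ satisfies
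\begin{equation}\label{pprime}
p'=p-\frac2n\Big(\frac{m-e(\Gamma)}n-p+k(a-p)\Big)+O(\er_k/n).
\end{equation}

\medskip
\textbf{Step 2: adding an edge.}
Let $\Gamma\in\cA'$. For $e\subset B$, \eqref{rooted} gives $\partial_e\cH=\omega_0+O(\tau n^{-1/2}+k/n)$. Average over the non-edges in $B$. The logarithm of the average of $e^{\partial_e\cH}$ is then the mean of $\partial_e\cH$ plus half its variance, up to $O(\er_k/n)$.

For the mean, use \eqref{Q2} on the maps that avoid $S$, and \eqref{rooted} on those that meet $S$ once. The others contribute $O(k^2/n^2)$. The mean is
\[
\omega_0+\Big(\frac1{pq}-\nu\Big)(p'-p)+\frac{2\chi k}n+\frac{\text{constant}}n+O(\er_k/n).
\]

For the variance, the maps that meet $S$ contribute $O(\tau kn^{-3/2}+k^2/n^2)$. In the remaining part, expand the square and sort the tuples of vertices by their coincidences. Distinct tuples give densities $t_B(F)$. Tuples with one coincidence give $n^{-1}$ times such densities, and the other tuples give $O(n^{-2})$. By \eqref{Q2} the leading terms cancel, and the variance is $\text{constant}/n+O(\er_k/n)$.

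The logarithm in \eqref{onestep} therefore equals
\[
\mu_0-\nu(p'-p)+\frac{2\chi k}n+\frac{\text{constant}}n+O(\er_k/n).
\]
By \eqref{pprime}, this is a function of $e(\Gamma)$ up to the error term. So Lemma~\ref{edges} applies with $\eta=O(\er_k)$. Normalize $U(m)=0$. For $u=d/b$ and $y\in\{0,1\}^S$, summing the increments of $U$ gives
\begin{equation}\label{U}
U(m-d-|y|)=-\mu_0(d+|y|)-2ku\{\nu(a-p)+\chi\}+\psi_1(u)+O(\er_k).
\end{equation}

\medskip
\textbf{Step 3: adding a vertex.}
Attach vertex $n$ to $\Gamma\in\cA'$ by a row $(x,y)\in\{0,1\}^B\times\{0,1\}^S$, where $|x|=d$ and $e(\Gamma)=m-d-|y|$. We restrict $u=d/b$ to two small fixed intervals, around $p$ and around $a$, on which $\varphi''<0$. Fix $y$ and write
\[
\cH(\Gamma+(x,y))-\cH(\Gamma)=\cH(M+(x,y))-\cH(M)+R(x).
\]
The difference involving $M$ depends on $x$ only through $d$. Sorting maps by the number of vertices sent to $S$ shows that it equals
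\[
nh(u;p')-kh_2(u,p,u)+\sum_{i\in S}h_2(u,a,y_i)+\psi_2(u)+O(\er_k).
\]

We check the hypotheses of Lemma~\ref{row} for $R$. Put $X=\Gamma-p'$ inside $B$, with zero diagonal. By \eqref{Q1} we have $\operatorname{tr}X^4=O(\tau^2n^3)$, so $\|X\|_\op=O(\tau n^{3/4})$. The counting lemma then gives $\max|R_j|=o(b)$. By \eqref{rooted}, the coefficients of $R_1$ are $O(\tau n^{-1/2}+k/n)$, and
\[
\Lambda_{ll'}=n^{-1}\big(\psi_3(u)X_{ll'}+O(\tau n^{-1/2}+k/n)\big).
\]
In particular $\|\Lambda\|_\op=O(\tau n^{-1/4}+k/n)$. As for the mean in Step~2, we have $R_0=\psi_4(u)+O(\er_k)$.

If $k\ge n^{1/10}$, Lemma~\ref{row}(a) gives
\[
\log\E_de^R=O(\tau^2+\er_k+\log n)=O(\er_k).
\]

Suppose that $k<n^{1/10}$. The variance argument of Step~2 gives
\[
\Var R_1=\psi_5(u)+O(\tau(k+1)n^{-1/2}).
\]
Since $\sum_{l<l'}X_{ll'}^2=\binom b2p'(1-p')$, we also have $\Var R_2=\psi_6(u)+O(\tau n^{-1/2})$. It remains to bound $\sum_l\partial_lR$.
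\begin{itemize}
\item Its constant term is the derivative at $u$ of the polynomial $s\mapsto R(s,\dots,s)$. This polynomial is bounded on $[0,1]$ by the estimate for $R_0$, so the term is $O(1)$.
\item Its linear coefficients are row sums of $\Lambda$, which are $O(\tau n^{-1/2})$ by \eqref{Q1}.
\item Its higher components have norm $O(1)$.
\end{itemize}
So $\|\sum_l\partial_lR\|_2=O(\tau)$, and Lemma~\ref{row}(b) applies.

In both cases we obtain
\begin{equation}\label{rowsum}
\log\E_de^R=\psi_7(u)+O(\er_k).
\end{equation}

\medskip
\textbf{Step 4: comparison.}
Let $N(\cA;d,y)$ be the sum of $e^{\cH}$ over the graphs $\Gamma+(x,y)$ with $m$ edges, $\Gamma\in\cA$ and $|x|=d$. Combine Lemma~\ref{edges}, \eqref{pprime}, \eqref{U}, \eqref{rowsum} and Stirling's formula for $\binom bd$. For any two admissible pairs $(d,y)$ and $(d',y')$, we get
\begin{equation}\label{compare}
N(\cA;d,y)e^{-\Psi(d,y)}\le e^{C\er_k}N(\cA';d',y')e^{-\Psi(d',y')},
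\end{equation}
where
\begin{align*}
\Psi(d,y)&=n\varphi(u)+k\,\xi(u)+\sum_{i\in S}\big(h_2(u,a,y_i)-\mu_0y_i\big)+\psi_8(u),\\
\xi(u)&=I(u)+\omega_0u-h_2(u,p,u)-2(a-p)\partial_xh(u;p)-2u\{\nu(a-p)+\chi\}.
\end{align*}
Terms that do not depend on $(d,y)$ have been dropped from $\Psi$. Summing over $y$ gives
\[
\sum_ye^{\Psi(d,y)}=q^{-k}\exp\big\{n\varphi(u)+k\big(\xi(u)+Q(u,a)\big)+\psi_8(u)\big\}.
\]
By \eqref{Qup} and \eqref{Jformula},
\[
\xi(a)+Q(a,a)-\xi(p)-Q(p,a)=-J.
\]
We sum over $d$ in each interval by Laplace's method. The term proportional to $k$ moves the maximum by $O(k/n)$, at a cost $O(\er_k)$ in the exponent. The ratio of the sum around $a$ to the sum around $p$ is
\[
c(\beta_n)e^{n\varphi(a)-Jk+O(\er_k)},\qquad
c(\beta)=\Big(\frac{\varphi''(p)}{\varphi''(a)}\Big)^{1/2}e^{\psi_8(a)-\psi_8(p)}.
\]

Multiply \eqref{compare} by $e^{\Psi(d,y)+\Psi(d',y')}$. Sum with $u$ in one interval and $u'$ in the other. By Step~1, the sum of the $N(\cA;d,y)$ covers all graphs in $\cG$ with the corresponding exceptional set, $S$ or $S\cup\{n\}$. By \eqref{Q1}, every graph counted by the $N(\cA';d',y')$ has the other exceptional set. Finally, the model is invariant under relabeling, and
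\[
\binom n{k+1}\Big/\binom nk=\frac n{k+1}e^{O(\er_k)}.
\]
The two choices of intervals give the two inequalities in \eqref{ratios}.
\end{proof}

\section{Proof of Propositions~\ref{location} and~\ref{verify}}\label{s3}

\subsection{Proof of Proposition~\ref{location}}

The first order term in \eqref{defJ} is valid for any $a$. So the constant is not a maximizer if $\varphi_\beta$ is positive somewhere, and $\beta_c\le\beta_*$. Letting $u\to p$ in $I/g$ gives $\beta_*\le\beta_s$. Equality requires $\varphi_{\beta_s}'''(p)=0$, that is,
\begin{equation}\label{cubic}
pq\,g'''(p)=(p-q)\,g''(p).
\end{equation}
This is a polynomial equation in $p$ that fails at $p=1$, so it has finitely many solutions.

Suppose that $\beta_c<\beta_*$ and that the constant is the only maximizer of $L_{\beta_c}$. Then $p$ is the only zero of $\varphi_{\beta_c}$, and $\varphi_{\beta_c}''(p)<0$. Proposition~\ref{structure} applies with $S=\emptyset$ to every sequence $\beta_n\to\beta_c$. By \eqref{Q1} and the bound on $\operatorname{tr}X^4$ used above, it gives $\|Y-p\|_\square\prec n^{-1/4}$.

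On the other hand, for each fixed $\beta>\beta_c$ the maximizers form a compact set that does not contain the constant. If $\beta_n\downarrow\beta_c$ sufficiently slowly, then $\|Y-p\|_\square\ge n^{-1/10}$ with probability tending to one. This is a contradiction, which proves the alternative in the proposition.

Finally, $\beta_*>0$ and the constant is the only maximizer of $L_0$. The alternative therefore rules out $\beta_c=0$. \qed

\subsection{Proof of Proposition~\ref{verify}}

Take $\beta=\beta_*$, so that $\varphi\le0$. The zeros of $\varphi$ lie in $(0,1)$, because $I$ has infinite slope at the endpoints. In each case we show that $L_\beta(W)<L_\beta(p)$ for nonconstant $W$, with a deficit at least $c\varepsilon^2$ for $W_{\varepsilon,\theta}$. This gives $\beta_c=\beta_*$, uniqueness of the maximizer, and $J>0$. We also check the conditions on the zeros.

For $W$ of density $p$, let $d(x)=\int W(x,y)\,dy$, $f=d-p$ and $\Delta=W-p$. Let
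\[
\Delta_0(x,y)=\Delta(x,y)-f(x)-f(y).
\]
This kernel has zero marginals. Hence $\|\Delta\|_2^2=2\|f\|_2^2+\|\Delta_0\|_2^2$, and
\begin{equation}\label{tri}
t(K_3,\Delta)=t(K_3,\Delta_0)+3\langle f,\Delta_0f\rangle\le\tfrac32\|\Delta_0\|_2\|\Delta\|_2^2 .
\end{equation}
Put $\cM(W)=\iint I(W)-2\int I(d)$. Let $D(x,y)=x\log(x/y)-x+y$, which is at least $(\sqrt x-\sqrt y)^2$. Direct computation gives
\begin{equation}\label{mutual}
\cM(W)=\iint D\Big(W,\frac{d\otimes d}p\Big)+\iint D\Big(1-W,\frac{(1-d)\otimes(1-d)}q\Big).
\end{equation}
Expanding $W=p+\Delta$ in each density gives
\begin{equation}\label{decomp}
L_\beta(W)-L_\beta(p)=-\Xi+\beta\sum_lw_l\sum_Fp^{e_l-e(F)}t(F,\Delta),\qquad \Xi=\tfrac12\cM(W)-\int\varphi(d).
\end{equation}
Here $F$ ranges over the nonempty sets of edges of $H_l$ that are not stars. Both terms of $\Xi$ are nonnegative.

\medskip
\textbf{Case (a).}
The sum in \eqref{decomp} is empty. The two comparison kernels in \eqref{mutual} add up to $1+f\otimes f/(pq)$. So $\cM(W)=0$ forces $f=0$, and then $W=p$. For $W_{\varepsilon,\theta}$, the same identity shows that the sum of the two integrands in \eqref{mutual} is bounded below on $[0,\varepsilon]^2$. Thus $\cM\ge c\varepsilon^2$.

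Equation \eqref{cubic} holds only at $p=(j-1)/j$. So $\varphi''(p)<0$, and $\varphi$ has a second zero. The zeros of $\varphi''$ solve
\[
\beta w_1j(j-1)u^{j-1}(1-u)=1,
\]
which has at most two roots in $(0,1)$, counted with multiplicity. Hence $\varphi$ has at most four zeros counted with multiplicity. Each has even order, so there are exactly two, both of order two.

\medskip
\textbf{Case (b).}
We may take $w_1=1$, so that $g(u)=3p(u-p)^2$. Let
\[
\Phi(z)=\sum_{k\ge1}\frac{z^k}{2k(2k-1)},\qquad z_0=(2p-1)^2,\qquad \zeta=4\Phi'(z_0)=\frac{\log(p/q)}{p-q}.
\]
With $z=(2u-1)^2$, we have
\[
I(u)-\zeta(u-p)^2=\Phi(z)-\Phi(z_0)-\Phi'(z_0)(z-z_0)\ge0 .
\]
This is the inequality of \citet{KS98}. It shows that $\beta_*=\zeta/(3p)$ and that the zeros of $\varphi$ are $p$ and $q$, both of order two.

Put $V=\|\Delta\|_2^2$. Comparing coefficients gives $\Phi''\ge\Phi'/3$, and $\Phi''$ is increasing. By Jensen's inequality,
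\[
\iint I(W)\ge\Phi(z_0+4V)-\Phi(z_0)\ge\zeta V+\tfrac23\zeta V^2 .
\]
Also $t(K_3,W)=p^3+3p\|f\|_2^2+t(K_3,\Delta)$. Using \eqref{tri}, we get
\[
L_\beta(W)-L_\beta(p)\le-\frac\zeta2\Big(\|\Delta_0\|_2^2-\frac{\|\Delta_0\|_2V}p+\frac23V^2\Big)\le-\frac\zeta2\Big(\frac23-\frac1{4p^2}\Big)V^2 .
\]
The last bracket is positive for $p\ge5/8$, and $V\ge c\varepsilon$ for $W_{\varepsilon,\theta}$.

For small $p$, take instead the indicator of $[0,\sqrt p]^2$. Then
\[
L_{\beta_*}(W)-L_{\beta_*}(p)=\frac{\zeta\,(p^{3/2}-p^3)}{3p}+\frac{p\log p+q\log q}2>0 .
\]
So $\beta_c<\beta_*$, and the transition is of first order by Proposition~\ref{location}.

\medskip
\textbf{Case (c).}
Let $q\to0$ and $\ell=\log(1/q)$. Constants here do not depend on $q$. The polynomial $g$ converges to a strictly convex polynomial $\bar g$ with $\bar g(1)=\bar g'(1)=0$. We have $g(u)\le C(u-p)^2$ and $\beta_*\le\ell/g(0)\le C\ell$. For $u\ge p$ we have $I(u)\ge(u-p)^2/(2q)$, so
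\[
-\varphi(u)\ge\frac{(u-p)^2}{4q}\qquad(u\ge p).
\]
Since $\|f\|_1=2\int f_+$, this gives $\|f\|_1^2\le16q\,\Xi$. Also $\|f\|_1\le2q$.

Pinsker's inequality for the second term of \eqref{mutual} gives $\|\Delta_0+f\otimes f/q\|_1^2\le2q\cM$. Therefore
\[
\|\Delta\|_1\le\sqrt{2q\cM}+4\|f\|_1\le C\sqrt{q\,\Xi}.
\]
The first term of \eqref{mutual} gives $\|\Delta_0-f\otimes f/p\|_2^2\le6\cM$. Since $\|f\|_2^2\le\|\Delta\|_1$, it follows that $\|\Delta_0\|_2\le C\sqrt\Xi$.

Each $F$ in \eqref{decomp} either contains two disjoint edges or is a triangle. In the first case $|t(F,\Delta)|\le\|\Delta\|_1^2$. In the second case we use \eqref{tri} and $\|\Delta\|_2^2\le\|\Delta\|_1$. The last term of \eqref{decomp} is thus at most $C\ell\sqrt q\,\Xi\le\Xi/2$. Hence $L_\beta(W)-L_\beta(p)\le-c\|\Delta\|_1^2$, as required.

It remains to examine the zeros. Clearly $\varphi''(p)<0$, so there is a second zero. Fix a small $\eta>0$, and write $x=p-u$.
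\begin{itemize}
\item If $0<x\le\sqrt q$, then $I(u)\ge x^2/(4\sqrt q)$.
\item If $\sqrt q\le x\le\eta$, then $I(u)\ge x(\ell/2-1)\ge\ell x^2/(3\eta)$.
\item If $\eta\le u\le1-\eta$, then $I(u)=(1-u)\ell+O(1)$, while $\bar g(u)<(1-u)\bar g(0)$.
\end{itemize}
In all three ranges $\varphi(u)<0$ for small $q$. So any zero $a\ne p$ tends to $0$, and $\beta_*\sim\ell/\bar g(0)$. The equation $\varphi'(a)=0$ now gives
\[
\log\frac a{1-a}=\ell\Big(1+\frac{\bar g'(0)}{\bar g(0)}+o(1)\Big).
\]
Strict convexity gives $\bar g'(0)<-\bar g(0)$, so $a\le q^c$. On $(0,q^c]$ we have $\varphi''\le C\ell-q^{-c}<0$. The second zero is therefore unique and nondegenerate. \qed

\section{Proof of Lemmas~\ref{edges} and~\ref{row} and Proposition~\ref{structure}}\label{s4}

\begin{proof}[Proof of Lemma~\ref{edges}]
Consider two Markov chains. The first adds a non-edge inside $B$, chosen with probability proportional to $e^{\partial_e\cH}$. The second deletes a uniformly chosen edge inside $B$. Each step selects a given pair with probability $O(n^{-2})$. In at most $n$ steps, the selected pairs therefore have maximum degree at most $\log n$ with probability at least $1-n^{-2}$.

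Let $\Gamma_0,\dots,\Gamma_s$ be a path in $\cA'$ that adds $s\le n$ edges. By \eqref{onestep}, the two quantities
\[
e^{\cH(\Gamma_0)-U(e(\Gamma_0))}\,\P_{\rm add}(\Gamma_0,\dots,\Gamma_s),\qquad
e^{\cH(\Gamma_s)-U(e(\Gamma_s))}\,\P_{\rm del}(\Gamma_s,\dots,\Gamma_0)
\]
agree within a factor $e^\eta$. If $j'\ge j$, sum over the paths of small maximum degree with $\Gamma_0\in\cA$. If $j'<j$, sum over those with $\Gamma_s\in\cA$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{row}]
Assume that $R_0=0$. We use two tail bounds under the product measure. By hypercontractivity \citep[Chapter~10]{OD14}, a polynomial $f$ of degree at most $j$ satisfies
\begin{equation}\label{hyper}
\P(|f|>t\|f\|_2)\le Ce^{-ct^{2/j}}.
\end{equation}
By the Hanson--Wright inequality \citep{RV13},
\[
\P(|R_2|>t)\le2\exp\big(-c\min\{t^2/\|\Lambda\|_{\rm HS}^2,\ t/\|\Lambda\|_\op\}\big).
\]
Here $\|\Lambda\|_{\rm HS}=O(1)$ and $\|R_j\|_2=O(b^{1-j/2})$. For $j\ge3$, \eqref{hyper} gives
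\[
\P(|R_j|>t)\le C\exp\big(-ct(b/t)^{1-2/j}\big),
\]
and only values $t=o(b)$ occur. So $\E e^{sR_j}=O(1)$ for each fixed real $s$ and each $j\ge2$.

The event $\sum_lx_l=d$ has probability at least $cb^{-1/2}$. Hoeffding's lemma and H\"older's inequality therefore give
\begin{equation}\label{expmom}
\E_de^{sR}\le C_s\sqrt b\,e^{C_s\Var R_1}.
\end{equation}
Part (a) follows by taking $s=\pm1$, since $\E_de^R\,\E_de^{-R}\ge1$.

For (b), choose a smooth $f$ with $0\le f(z)\le e^z$ and $f(z)=e^z$ for $z\le\frac1{20}\log b$, such that $f$ and its first three derivatives are $O(b^{1/20})$. By \eqref{expmom} with $s=40$, we have $\E_de^R=\E_df(R)+O(b^{-1})$.

Next we pass to the product measure. Since
\[
\sum_l(1-x_l)\partial_lR=(1-u)\sum_l\partial_lR-\sum_jjR_j,
\]
the bound \eqref{hyper} shows that, outside an event of probability $e^{-b^c}$,
\[
\max_l|\partial_lR|\le b^{-48/100},\qquad \Big|\sum_l(1-x_l)\partial_lR\Big|\le b^{2/100}.
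\]
For $|d'-d|\le\sqrt b\log b$, the event $\sum_lx_l=d'$ has probability at least $e^{-C\log^2b}$, so these bounds also hold with overwhelming probability under $\E_{d'}$. Change a uniformly chosen zero to a one and apply Taylor's formula. This gives
\[
\E_{d'+1}f(R)-\E_{d'}f(R)=O(b^{-9/10}).
\]
Summing over $d'$ yields $\E_df(R)=\E f(R)+O(b^{-1/5})$.

Dropping the terms $R_j$ with $j\ge3$ costs $O(b^{1/20-1/2})$. All influences of $R_1+R_2$ are $O(b^{-98/100})$. By the invariance principle \citep[Theorem~3.18]{MOO10}, replacing the variables $x_l-u$ by Gaussians of the same variance costs $O(b^{1/20+1-147/100})$.

In the Gaussian case we may again replace $f$ by the exponential. Diagonalizing $\Lambda$ then gives
\[
\log\E e^{R_1+R_2}=\tfrac12\Var(R_1+R_2)+O(\|\Lambda\|_\op),
\]
which proves (b).
\end{proof}

For Proposition~\ref{structure} we need a replacement for the conditional probability of an edge given all the others, which is degenerate in \eqref{model}. Let $\sigma(x)=e^x/(1+e^x)$, and define
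\[
e^{-\widehat\mu}=\frac1m\sum_f(1-Y_f)e^{\partial_f\cH(Y)},\qquad P_e=\sigma\big(\partial_e\cH(Y)+\widehat\mu\big).
\]
One flip changes $\widehat\mu$ by $O(n^{-2})$. It changes $P_e$ by $O(n^{-1})$ if it meets $e$ in one vertex, and by $O(n^{-2})$ otherwise.

\begin{lemma}\label{switch}
Let $\cE$ be a set of pairs, let $g_e$ be bounded functions of the graph, and let $\gamma\in[n^{-1},1]$. Put $T=\sum_{e\in\cE}g_e(Y_e-P_e)$. Suppose that the following hold with overwhelming probability at all graphs within two flips of $Y$:
\begin{enumerate}
\item[\rm(a)] $g_e\prec\gamma$, and any flip changes $T$ by $O_\prec(\gamma)$;
\item[\rm(b)] flipping $e$ changes $g_e$ by $O(\gamma|\cE|^{-1/2})$, and the average over $f$ of the absolute change of $g_e$ under a flip of $f$ has the same bound.
\end{enumerate}
Then $T\prec\gamma|\cE|^{1/2}$.
\end{lemma}

\begin{proof}
Let $Y^\circ$ be $Y$ with $e$ and $f$ deleted, and let $Y^{ef}$ be $Y$ with their values exchanged. For any functions $w$ and $\Theta$, \eqref{model} gives
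\[
\E\big[Y_e(1-Y_f)e^{\partial_f\cH(Y^\circ)}w(Y^\circ)\Theta(Y)\big]=\E\big[(1-Y_e)Y_fe^{\partial_e\cH(Y^\circ)}w(Y^\circ)\Theta(Y^{ef})\big].
\]
Take $w=g_e(1-P_e)e^{\widehat\mu}/m$ and sum over $f$.

Up to errors $O(\gamma|\cE|^{-1/2})$, the coefficient of $\Theta(Y)$ on the left becomes $Y_eg_e(1-P_e)$. The coefficients on the right are $m^{-1}(1-Y_e)Y_f\,(g_eP_e)(Y^\circ)$, and they add up to $(1-Y_e)g_eP_e$ with the same error. The difference of these two totals is $g_e(Y_e-P_e)$.

Now sum over $e\in\cE$ and take $\Theta=T^{2j-1}$. By (a), for any $\varepsilon>0$ and $D$,
\[
\E T^{2j}\le Cn^{2\varepsilon}\gamma^2|\cE|\,\E(|T|+n^\varepsilon\gamma)^{2j-2}+C\gamma|\cE|^{1/2}\,\E|T|^{2j-1}+O(n^{-D}).
\]
H\"older's inequality gives $\|T\|_{2j}\le Cn^\varepsilon\gamma|\cE|^{1/2}$ for every $j$. Markov's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{structure}]
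All statements below hold with overwhelming probability.

\medskip
\textbf{Step 1: degrees.}
The weights at $\beta_n$ and at $\beta_c$ differ by a factor $e^{o(n^2)}$. Hence $\|Y-p\|_\square\le\eta_n$ for some $\eta_n\to0$ with $\eta_n\ge n^{-1/2}$.

Let $\cA$ and $\cA'$ consist of the graphs on $\{1,\dots,n-1\}$ within cut distance $2\eta_n$ and $3\eta_n$ of $p$. On $\cA'$, the counting lemma shows that $\partial_e\cH=\omega_0+o(1)$ for all but $o(n^2)$ pairs. So Lemma~\ref{edges} applies with $B=\{1,\dots,n-1\}$, $U(j)=\mu_0j$ and $\eta=o(n)$. The counting lemma also shows that attaching vertex $n$ with degree $d$ adds $nh(d/n;p)+o(n)$ to $\cH$, whatever its neighbors are.

Comparing degree $d$ with degree $\lfloor pn\rfloor$ gives
\[
\P\big(\deg(n)=d,\ \|Y-p\|_\square\le\eta_n\big)\le e^{n\varphi(d/n)+o(n)}.
\]
Thus every vertex $i$ has degree $(u_i+o(1))n$, where $u_i=p$ for $i\in B$ and $u_i=a$ for $i\in S$. The bound on the cut norm gives $K=o(n)$. Two flips do not change $S$, so indicators of membership in $B$ may be included in the functions $g_e$ of Lemma~\ref{switch}. We set $g_e=0$ when $|B|<n/2$.

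\medskip
\textbf{Step 2: a self-consistent equation.}
Fix distinct vertices $i,i_1,\dots,i_s$, and let each $Z^{(j)}$ be either $Y$ or $P$. Apply Lemma~\ref{switch} to the pairs $il$, with $\gamma=1$. We obtain
\begin{equation}\label{replace}
\sum_l(Y_{il}-P_{il})\prod_{j=1}^sZ^{(j)}_{i_jl}\prec n^{1/2},
\end{equation}
and the same bound with $l$ restricted to $B$. Every edge factor in $\partial_e\cH$ has an endpoint that is summed over. Replacing these factors one at a time gives
\begin{equation}\label{fixed}
P_e=\sigma\big(\partial_e\cH(P)+\widehat\mu\big)+O_\prec(n^{-1/2}).
\end{equation}

\medskip
\textbf{Step 3: two blocks.}
By the counting lemma, $\widehat\mu=-\mu_0+o(1)$. Fix $i$. All but $o(n)$ vertices $j$ have degree $(p+o(1))n$ and have $(pu_i+o(1))n$ common neighbors with $i$. For such $j$ the counting lemma gives $\partial_{ij}\cH(Y)=\omega(u_i,p)+o(1)$. Since $\varphi'(u_i)=0$, it follows that $P_{ij}=u_i+o(1)$.

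So each row of $P$ is close to a constant on average. By \eqref{fixed},
\[
P_{ij}=\sigma\big(\omega(u_i,u_j)-\mu_0\big)+o(1)
\]
uniformly over all pairs.

Let $\delta$ be the maximum of $|P_{ij}-P_{i'j}|$ over distinct $i,i',j$ with $u_i=u_{i'}$. Fix such $i$ and $i'$, put $u=u_i$, and let $D$ be the average of $P_{il}-P_{i'l}$ over $l\in B\setminus\{i,i'\}$. Interpolate between the two rows in \eqref{fixed} and use $K=o(n)$. This gives
\[
P_{ij}-P_{i'j}=\sigma'\big(\omega(u,u_j)-\mu_0\big)\,\partial_u\omega(u,u_j)\,D+o(\delta)+O_\prec(n^{-1/2}).
\]
For $j\in B$, the coefficient of $D$ is $1+u(1-u)\varphi''(u)$, which is bounded away from $1$. Averaging over $j\in B$ shows that $D=o(\delta)+O_\prec(n^{-1/2})$. Substituting back gives $\delta\prec n^{-1/2}$.

Thus $P$ is within $O_\prec(n^{-1/2})$ of a matrix that is constant on the blocks defined by $B$ and $S$. By \eqref{replace}, we may take its value inside $B$ to be $p'$. Call its value between $S$ and $B$ $a'$. Then \eqref{Q1} follows from \eqref{replace}.

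Counting edges gives $p'=p+O((K+1)/n)$. Equation \eqref{fixed} inside $B$ then gives $\widehat\mu=-\mu_0+O(K/n)+O_\prec(n^{-1/2})$. Between $S$ and $B$ it gives $\varphi'(a')=O(K/n)+O_\prec(n^{-1/2})$. Since $a'=a+o(1)$ and $\varphi''(a)$ is bounded away from zero, \eqref{Q0} follows.

\medskip
\textbf{Step 4: centered densities.}
Let $X=Y-p'$ inside $B$. For a graph $F$ with roots mapped to distinct vertices of $B$, let $\tl(F)$ be the average of $\prod_{e\in F}X_e$ over injective placements of the other vertices in $B$. We claim that for $j=0,1,2,3$,
\begin{equation}\label{centered}
\tl(F)\prec n^{-j/2}\quad\text{if each component of $F$ has a root and $F$ has at least $j$ non-roots.}
\end{equation}

The case $j=0$ is trivial, and we use induction. Edges between roots are bounded factors, so assume that there are none. Choose an edge from a root, placed at $i$, to a non-root. Then $\tl(F)$ is the average over $l$ of $X_{il}g_l$. Here $g_l$ is the centered density with that edge removed and its other endpoint rooted at $l$. By induction, $g_l\prec\gamma:=n^{-(j-1)/2}$.

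We check the hypotheses of Lemma~\ref{switch} for $T=\sum_lg_l(Y_{il}-P_{il})$, written as
\[
T=\sum_lX_{il}g_l-\sum_lg_l(P_{il}-p').
\]
Condition (b) holds with the bound $O(n^{-2})$, because $g_l$ depends on $Y_{il}$ only through $p'$. For (a), there are two kinds of flip to consider.
\begin{itemize}
\item Flip a pair joining a root to another vertex $l'$. The first sum changes by centered densities with $l'$ as an extra root, which are $O_\prec(\gamma)$. Also $g_{l'}$ changes by $O_\prec(\gamma)$. Each other $g_l$ changes by $n^{-1}$ times densities with two extra roots, that is, by $O_\prec(\gamma n^{-1/2})$.
\item Flip any other pair. Then the first sum changes by $O(n^{-1})$, and so does the vector $(g_l)$ in the $\ell^1$ norm.
\end{itemize}
In both cases the vector $(P_{il}-p')$ changes by $O(1)$ in the $\ell^1$ norm, and its entries are $O_\prec(n^{-1/2})$ by Step~3. So $T$ changes by $O_\prec(\gamma)$. The bounds just used persist after two flips, since a flip changes each $P_e$, and each density without edges between roots, by $O(n^{-1})$.

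Lemma~\ref{switch} gives $T\prec\gamma n^{1/2}$. The second sum in $T$ obeys the same bound. This proves \eqref{centered}.

\medskip
\textbf{Step 5: proof of \eqref{Q2}.}
Let $F$ have no roots and no isolated vertices. Root one vertex in each component and average. By \eqref{centered}, $\tl(F)\prec n^{-3/2}$ with four possible exceptions.
\begin{itemize}
\item For an edge, $\tl=0$ by the definition of $p'$.
\item For the two star and the triangle, the densities $\tl_2$ and $\tl_3$ are $O_\prec(n^{-1})$.
\item For two disjoint edges, expanding $(\sum_eX_e)^2=0$ gives $\tl\prec n^{-2}$.
\end{itemize}
Expanding $Y=p'+X$ now shows that, for any $F$,
\begin{equation}\label{expand}
t_B(F)=p'^{\,e(F)}+s_Fp'^{\,e(F)-2}\,\tl_2+\triangle_Fp'^{\,e(F)-3}\,\tl_3+O_\prec(n^{-3/2}).
\end{equation}

For $e=ij\subset B$, let $x_i$, $x_j$ and $x_{ij}$ be the averages of $X_{il}$, $X_{jl}$ and $X_{il}X_{jl}$ over $l\in B\setminus\{i,j\}$. Expand $\partial_e\cH$ in centered densities. The maps that meet $S$ contribute $O(K/n)$. By \eqref{centered}, every nonconstant centered density other than $x_i$, $x_j$ and $x_{ij}$ is $O_\prec(n^{-1})$. This includes a single edge disjoint from $e$, because $\sum_fX_f=0$. Hence
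\begin{equation}\label{linear}
P_e-p'=\vartheta+pq\{A_2(x_i+x_j)+A_3x_{ij}\}+O_\prec((1+K)/n),
\end{equation}
where $\vartheta=O_\prec(n^{-1/2})+O(K/n)$ does not depend on $e$.

Apply Lemma~\ref{switch} to all pairs, with $\gamma=n^{-1/2}$. Take $g_e=x_i+x_j$ or $g_e=x_{ij}$ inside $B$, and $g_e=0$ elsewhere. The hypotheses are checked as in Step~4. Writing $\langle\cdot\rangle$ for the average over pairs in $B$, we get
\[
2\tl_2=\langle(P_e-p')(x_i+x_j)\rangle+O_\prec(n^{-3/2}),\qquad
\tl_3=\langle(P_e-p')x_{ij}\rangle+O_\prec(n^{-3/2}).
\]
We have $\langle x_i+x_j\rangle=0$ and $\langle x_{ij}\rangle=\tl_2$. The other averages follow from $X_e^2=p'(1-p')+(1-2p')X_e$ and the bounds above. Up to errors $O_\prec((1+K)n^{-3/2})$,
\[
\langle(x_i+x_j)^2\rangle=2\tl_2+\frac{2pq}n,\qquad \langle(x_i+x_j)x_{ij}\rangle=0,\qquad \langle x_{ij}^2\rangle=\frac{p^2q^2}n .
\]
Inserting \eqref{linear} gives, with the same errors,
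\[
(1-pqA_2)\,\tl_2=\frac{A_2p^2q^2}n,\qquad \tl_3=\frac{A_3p^3q^3}n .
\]
The factor $1-pqA_2=-pq\,\varphi''(p)$ is bounded away from zero. Now \eqref{Q2} follows from \eqref{expand} and \eqref{kappa}.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem[Bhamidi et al.(2011)]{BBS11} Bhamidi, S., Bresler, G. and Sly, A. (2011). Mixing time of exponential random graphs. \emph{Ann. Appl. Probab.} 21.
\bibitem[Biskup et al.(2003)]{BCK03} Biskup, M., Chayes, L. and Koteck\'y, R. (2003). Critical region for droplet formation in the two-dimensional Ising model. \emph{Comm. Math. Phys.} 242.
\bibitem[Chatterjee(2007)]{Cha07} Chatterjee, S. (2007). Stein's method for concentration inequalities. \emph{Probab. Theory Related Fields} 138.
\bibitem[Chatterjee and Dey(2010)]{CDey10} Chatterjee, S. and Dey, P. S. (2010). Applications of Stein's method for concentration inequalities. \emph{Ann. Probab.} 38.
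\bibitem[Chatterjee and Diaconis(2013)]{CD13} Chatterjee, S. and Diaconis, P. (2013). Estimating and understanding exponential random graph models. \emph{Ann. Statist.} 41.
\bibitem[Dembo and Lubetzky(2018)]{DL18} Dembo, A. and Lubetzky, E. (2018). A large deviation principle for the Erd\H os--R\'enyi uniform random graph. \emph{Electron. Commun. Probab.} 23.
\bibitem[Fang et al.(2024)]{FLSZ24} Fang, X., Liu, S.-H., Shao, Q.-M. and Zhao, Y.-K. (2024). Normal approximation for exponential random graphs. arXiv:2404.01666.
\bibitem[Fang et al.(2025)]{FLSW25} Fang, X., Liu, S.-H., Su, Z. and Wang, X. (2025). Conditional central limit theorems for exponential random graphs. arXiv:2506.15159.
\bibitem[Frank and Strauss(1986)]{FS86} Frank, O. and Strauss, D. (1986). Markov graphs. \emph{J. Amer. Statist. Assoc.} 81.
\bibitem[Kearns and Saul(1998)]{KS98} Kearns, M. and Saul, L. (1998). Large deviation methods for approximate probabilistic inference. \emph{Proc. 14th Conf. Uncertainty in Artificial Intelligence}.
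\bibitem[Kenyon et al.(2018)]{KRRS18} Kenyon, R., Radin, C., Ren, K. and Sadun, L. (2018). Bipodal structure in oversaturated random graphs. \emph{Int. Math. Res. Not.} 2018.
\bibitem[Kenyon and Yin(2017)]{KY17} Kenyon, R. and Yin, M. (2017). On the asymptotics of constrained exponential random graphs. \emph{J. Appl. Probab.} 54.
\bibitem[Lim et al.(2026)]{LIKNY26} Lim, S., Im, S., Kim, T., Nam, K. and Yang, H. (2026). Bipodal optimizers in the upper-tail variational problem for regular subgraph densities. arXiv:2609.15222.
\bibitem[Liu et al.(2026)]{LSSX26} Liu, S.-H., Shao, Q.-M., Shi, H. and Xu, J.-Y. (2026). Critical fluctuations in the edge--triangle exponential random graph models. arXiv:2610.41781.
\bibitem[Lov\'asz(2012)]{Lov12} Lov\'asz, L. (2012). \emph{Large Networks and Graph Limits}. American Mathematical Society.
\bibitem[Miao and Zhao(2026)]{MZ26} Miao, J.-S. and Zhao, Y.-K. (2026). Quantitative non-Gaussian and Gaussian approximation for exponential random graphs in the single-phase critical regime. arXiv:2611.05318.
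\bibitem[Mossel et al.(2010)]{MOO10} Mossel, E., O'Donnell, R. and Oleszkiewicz, K. (2010). Noise stability of functions with low influences: invariance and optimality. \emph{Ann. of Math.} 171.
\bibitem[Mukherjee and Winstein(2026)]{MW26} Mukherjee, Satyaki and Winstein, V. (2026). Approximate FKG inequalities for phase-bound spin systems, with applications to central limit theorems for exponential random graphs. arXiv:2601.07169.
\bibitem[Mukherjee and Xu(2023)]{MX23} Mukherjee, Sumit and Xu, Y. (2023). Statistics of the two star ERGM. \emph{Bernoulli} 29.
\bibitem[O'Donnell(2014)]{OD14} O'Donnell, R. (2014). \emph{Analysis of Boolean Functions}. Cambridge University Press.
\bibitem[Rudelson and Vershynin(2013)]{RV13} Rudelson, M. and Vershynin, R. (2013). Hanson--Wright inequality and sub-gaussian concentration. \emph{Electron. Commun. Probab.} 18.
\bibitem[Zhu(2017)]{Zhu17} Zhu, L. (2017). Asymptotic structure of constrained exponential random graph models. \emph{J. Stat. Phys.} 166.
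\end{thebibliography}

\end{document}
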